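\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{dsfont}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Assumption}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
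\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Near-critical percolation of the random plane wave]{A power-law bound for near-critical percolation of the random plane wave via finite-range comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excursion set $\{f\geq-\epsilon\}$ of Berry's random plane wave has an unbounded component for every $\epsilon>0$, but existing methods only detect this component at scales exponential in $1/\epsilon$. We prove that its density is at least a power of $\epsilon$. The result holds for every isotropic planar Gaussian field with polynomially decaying covariance, with no assumption of positivity or of a spectral density. It follows from a comparison theorem: up to a polynomially small change of level, such a field has the same crossing probabilities as a finite-range field, on domains exponentially larger than the range. We also bound the correlation length polynomially under a weak box-crossing hypothesis, which holds for all positively correlated fields and remains open for the random plane wave.
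\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
The random plane wave is the centred Gaussian field on $\R^2$ with covariance $K(x)=J_0(\lvert x\rvert)$. Berry \cite{ber77} proposed it as a model for high-energy eigenfunctions of chaotic billiards, and it is the local limit of random spherical harmonics. Bogomolny and Schmit \cite{bs02,bs07} predicted that on large scales its sign behaves like critical Bernoulli percolation.

Write $\{f\geq\ell\}_\infty$ for the union of the unbounded components of $\{f\geq\ell\}$, and let
\[
\theta(\ell):=\P\big(0\in\{f\geq\ell\}_\infty\big).
\]
This is the mean density of the volume of the unbounded component, one of the non-local functionals studied by McAuley \cite{mca26}. The percolation picture suggests that $\theta(-\epsilon)=\epsilon^{5/36+o(1)}$ as $\epsilon\searrow0$. It is known that $\theta(-\epsilon)>0=\theta(\epsilon)$ for every $\epsilon>0$ \cite{mrv23}, but to our knowledge no power-law lower bound on $\theta$ has been proven for the random plane wave.

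The usual tools fail for several reasons. The covariance changes sign, so there is no FKG inequality. It decays only like $\lvert x\rvert^{-1/2}$. Finally, the spectral measure is singular, so the field is not a moving average of white noise and cannot be made finite-range by truncating a kernel.

Our starting point is the quasi-association method of \cite{mca26}, which controls the dependence between topological functionals by integrating $\lvert K\rvert$ against a measure on pairs of pivotal points. That method is most effective when $K$ is integrable. We show that for planar crossing events a formula of the same kind is effective under \emph{any} polynomial decay, provided that the level is first randomised. This allows us to remove the long-range part of the covariance altogether.

\subsection{Related literature}\hfill

\underline{Positively correlated fields:} Box-crossing estimates for nodal sets were first obtained by Beffara and Gayet \cite{bg17}, and the critical level was identified in \cite{rv20,mv20}. These works assume that $K$ is non-negative and integrable. K\"ohler-Schindler and Tassion \cite{kst23} showed that positive association and symmetry suffice for box-crossing estimates.

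\underline{Power-law bounds on the density:} For short-range fields, a mean-field lower bound on $\theta$ follows by combining \cite{dm23} and \cite{sev22}. Muirhead \cite{mui24} proved a power-law lower bound for strongly correlated fields which are sums of independent finite-range fields. Real-analytic fields have no such decomposition. Monochromatic waves lack even an approximate one, and \cite{mui24} lists a quantitative description of their phase transition as open, including in the plane.

\underline{The random plane wave:} Muirhead, Rivera and Vanneuville \cite{mrv23} showed that the critical level is zero, and that crossings at scale $R$ and a fixed subcritical level have probability at most $c_1\exp(-c_2\sqrt{\log R})$. Their argument uses hypercontractivity, which confines the critical window at scale $R$ only to a width of order $(\log R)^{-1/2}$. Muirhead \cite{mui23} proved a sprinkled decoupling inequality for two increasing events on separated domains, whose error depends only on the largest covariance between the domains. Our comparison theorem is in the same spirit, but it concerns a single event on a connected domain.

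\section{Main results}
We work throughout under the following assumption. The random plane wave satisfies it with $\alpha=1/2$.

\begin{assumption}[\textbf{Basic}]
The field $f:\R^2\to\R$ is continuous, centred, stationary and Gaussian, with covariance $K$. There exist $A\geq1$ and $\alpha\in(0,1]$ such that
\begin{enumerate}
\item $K$ is radial and $K(0)=1$,
\item $1-K(x)\leq A\lvert x\rvert^2$ for all $x$,
\item $\lvert K(x)\rvert\leq A\lvert x\rvert^{-\alpha}$ for all $x\neq0$.
\end{enumerate}
\end{assumption}

We set $C_0:=1000/\alpha^2$ and make no attempt to optimise exponents. We write $B(R)$ for the closed ball of radius $R$ about the origin, and $S^{+c}$ for the closed $c$-neighbourhood of a set $S$. The notation $S_1\overset{E}{\longleftrightarrow}S_2$ means that $E$ contains a path from $S_1$ to $S_2$.

\subsection{Density of the unbounded component}

\begin{theorem}[Power-law lower bound]\label{t:density}
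Let $f$ satisfy Assumption~\textup{(\textbf{Basic})}. There is an absolute constant $c>0$ such that, for all sufficiently small $\epsilon>0$,
\[
\P\Big(B\big(\epsilon^{-8C_0}\big)\cap\{f\geq-\epsilon\}_\infty\neq\emptyset\Big)\geq c\,\epsilon\qquad\text{and}\qquad\theta(-\epsilon)\geq\epsilon^{15C_0}.
\]
In particular this holds for the random plane wave.
\end{theorem}

The first inequality is the classical mean-field bound, for a ball of polynomial radius. The second shows that the critical exponent $\beta$ of the random plane wave is finite, if it exists.

\subsection{Comparison with a finite-range field}
Fix a smooth radial function $\psi\geq0$, supported in $B(1/2)$, with $\int\psi^2=1$. Let $\Xi_r(x):=(\psi*\psi)(x/r)$, and let $f_r$ be the centred stationary Gaussian field with covariance $K\Xi_r$. This field has range of dependence $r$.

\begin{definition}[Crossing event]
A \emph{crossing event} $\cA$ with compact domain $D$ is the collection of subsets of $\R^2$ which contain a path in $D$ of one prescribed type:
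\begin{enumerate}
\item a path from $S_1$ to $S_2$, for given compact sets $S_1,S_2\subset D$, or
\item a closed path with non-zero winding number about the origin. In this case we require $D\cap B(2)=\emptyset$.
\end{enumerate}
We define $\cA^{+c}$ in the same way, with $D^{+c},S_1^{+c},S_2^{+c}$ in place of $D,S_1,S_2$.
\end{definition}

\begin{theorem}[Finite-range comparison]\label{t:comparison}
Let $f$ satisfy Assumption~\textup{(\textbf{Basic})}, and let $N$ be sufficiently large in terms of $A$ and $\alpha$. For every $r\geq N^{C_0}$, every $\ell\geq1/N$ and every crossing event $\cA$ with domain in $B(e^N)$,
\[
\P\big(\{f\geq\ell+1/N\}\in\cA\big)\leq\P\big(\{f_r\geq\ell\}\in\cA^{+1}\big)+e^{-N}.
\]
The same inequality holds with $f$ and $f_r$ exchanged.
\end{theorem}

The range need only be polynomial in $N$, while the domain may be exponentially large. The theorem does not come from a coupling in which $f$ and $f_r$ are close. For the random plane wave their spectral measures are mutually singular, so the two fields are uncorrelated in every jointly stationary coupling.

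\subsection{The correlation length}
Our last result needs an input at the critical level.

\begin{assumption}[\textbf{ArmGap}]
There exist $M>1$ and $c_0>0$ such that, for all $R\geq1$,
\[
\P\Big(\partial B(R)\overset{\{f>0\}}{\longleftrightarrow}\partial B(MR)\Big)\leq1-c_0.
\]
\end{assumption}

This is implied by the critical arm decay assumption of \cite{mca26}, and it holds whenever $K\geq0$ (Remark~\ref{r:positive}).

\begin{theorem}[Polynomial correlation length]\label{t:length}
Let $f$ satisfy Assumptions~\textup{(\textbf{Basic})} and \textup{(\textbf{ArmGap})}. There exists $b>0$ such that, for all sufficiently large $R$,
\[
\P\Big(\partial B(R)\overset{\{f\geq R^{-b}\}}{\longleftrightarrow}\partial B(2R)\Big)\leq\exp\big(-R^b\big).
\]
\end{theorem}

For example, this applies to the real-analytic fields with Cauchy covariance $(1+\lvert x\rvert^2)^{-a/2}$, for every $a>0$.

\subsection{Method of proof}\hfill

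\underline{Few disjoint crossings:} By isotropy, $\{f>0\}$ crosses any rhombus with probability at most $1/2$. We show that every long path crosses a rhombus from a small deterministic family. By Gaussian concentration, a shift of small Cameron--Martin norm destroys all crossings of a given rhombus, and such a shift is appreciable at only a few points. Hence at a slightly positive level, a box of side $\rho$ has at most a small power of $\rho$ disjoint crossings. This use of concentration is modelled on Nazarov and Sodin \cite{ns09}.

\underline{Interpolation with random levels:} We interpolate between $f_r$ and $f_{2r}$, and compensate by moving the level. This scheme is due to Duminil-Copin, Goswami, Rodriguez and Severo \cite{dgrs23}, building on \cite{ag91}, and was adapted to short-range smooth fields in \cite{sev22}. The derivative along the interpolation is a sum over pairs of pivotal points, as in \cite{pit96,bmr20,mca26}, whereas the derivative in the level is a sum over single pivotal points. The works \cite{ag91,dgrs23,sev22} compare their two derivatives by local surgery, which is not available for the random plane wave.

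Instead we give each box its own random level. In the plane spanned by the levels of two boxes, the event is bounded by a staircase. Pairs of pivotal points are the corners of this staircase, and single pivotal points are its edges. Having few disjoint crossings forces the staircase to have few corners, and so the edges dominate.

\underline{The finite-range field:} We apply the OSSS inequality to $f_r$, following \cite{drt19,dm23}, with constants that do not depend on $r$. The comparison theorem transfers the resulting mean-field bound to $f$ up to exponential scales. Beyond these scales we use a quantitative form of the hypercontractive argument of \cite{mrv23}.

\subsection{Discussion}\hfill

\underline{What is not proven:} Our results fall short of the Bogomolny--Schmit prediction. For the random plane wave we do not prove that $\theta(0)=0$, and we do not verify Assumption~(\textbf{ArmGap}). Theorem~\ref{t:length} is therefore conditional for this field, while Theorems~\ref{t:density} and~\ref{t:comparison} are unconditional. Our exponents are far from the predicted ones.

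\underline{The remaining obstacle:} By Theorem~\ref{t:comparison}, slow decay of correlations is no longer what prevents a polynomial bound on the correlation length. It remains to exclude that, over a long range of scales, the two signs of the finite-range field $f_r$ resemble a spanning tree and its dual. A qualitative question of this kind is posed in \cite{kk26}.

\begin{question}
Does Theorem~\ref{t:length} hold without Assumption~\textup{(\textbf{ArmGap})}?
\end{question}

\section{Disjoint crossings at positive levels}
From now on $f$ satisfies Assumption~(\textbf{Basic}) and $N$ is large. Unless stated otherwise, $c,C>0$ denote constants which depend only on $A$ and $\alpha$ and may change between occurrences.

\subsection{Discretisation}
Call a continuous, centred, stationary Gaussian field \emph{tame} if its covariance is $K\Psi$, where $\Psi$ is radial and positive definite, $\Psi(0)\leq2$ and $\Psi(0)-\Psi(x)\leq\lvert x\rvert^2$. The field $f$ is tame, and so is $f_r$ for large $r$. The law of a tame field is invariant under all isometries and under a change of sign.

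Let $\eta:=N^{-2}$. \emph{Sites} are points of $\eta\Z^2$. A \emph{lattice path} is a nearest-neighbour walk on the sites, which we identify with a polygonal curve. Every path can be followed to within distance $3\eta$ by a lattice path. If the path lies in an axis-parallel square of side at least $1$, the lattice path may be taken in that square.

\begin{lemma}\label{l:osc}
Let $g$ be tame. With probability at least $1-e^{-cN^2}$,
\begin{equation}\label{e:osc}
\lvert g(x)-g(y)\rvert\leq\frac1{10N}\qquad\text{for all }x,y\in B(e^{2N})\text{ with }\lvert x-y\rvert\leq3\eta.
\end{equation}
\end{lemma}
\begin{proof}
We have $\E[(g(x)-g(y))^2]\leq C\lvert x-y\rvert^2$. By Dudley's bound and the Borell--TIS inequality \cite[Chapters 1 and 2]{at07}, the oscillation of $g$ on a ball of radius $4\eta$ exceeds $1/(10N)$ with probability at most $C\exp(-c(N\eta)^{-2})$. A union bound over the at most $e^{5N}$ such balls centred at sites of $B(e^{2N}+1)$ completes the proof.
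\end{proof}

Given a scale $\rho\in[1,e^N]$, a \emph{long path} is a self-avoiding lattice path of diameter at least $\rho/2$. The \emph{blocks} are the squares $\rho(k+[0,1)^2)$ for $k\in\Z^2$. For a block $i$, we let $i^*$ be the union of $i$ and its eight neighbours. For a function $x$ on the sites, let
\[
\cN(x,i):=\text{the maximal number of vertex-disjoint long paths in }i^*\cap\{x\geq1/N\}.
\]

\subsection{Rhombi}
A \emph{strip} is the closed region between two parallel lines. If $P$ and $Q$ are non-parallel strips of equal width, then $P\cap Q$ is a rhombus. We say that a set \emph{crosses} this rhombus if it contains a path in $P\cap Q$ joining the two sides which lie in $\partial Q$. For a tame field $g$,
\begin{equation}\label{e:half}
\P\big(\{g>0\}\text{ crosses }P\cap Q\big)\leq1/2.
\end{equation}
Indeed, this event is disjoint from the event that $\{g<0\}$ joins the other two sides. The two events have equal probability, by reflection in a diagonal and a change of sign.

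\begin{lemma}\label{l:rhombi}
Let $\rho\in[1,e^N]$, let $\Lambda$ be a square of side $3\rho$ and set $d:=\rho/(1000N)$. There is a family of at most $CN^5$ pairs $(P,Q)$ of strips of equal width, meeting at an angle of at least $c/N$, with the following property. For every long path in $\Lambda$, there are a pair $(P,Q)$ and a subpath which
\begin{enumerate}
\item stays in $P$, at distance at least $d$ from $\partial P$, and
\item has its endpoints on opposite sides of $Q$, at distance at least $d$ from $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
A long path $\gamma$ in $\Lambda$ has at most $e^{3N}$ steps. Let $\kappa=1/(3N)$. Among the subpaths $\gamma'$ with at least one step, choose one which maximises $\diam(\gamma')/\lvert\gamma'\rvert^\kappa$, where $\lvert\gamma'\rvert$ is the number of steps. Comparing with $\gamma$ shows that $L:=\diam(\gamma')\geq\rho/(2e)\geq\rho/6$. In particular $\lvert\gamma'\rvert\geq2$, so we can split $\gamma'$ into subpaths $\gamma_1$ and $\gamma_2$ with at most $2\lvert\gamma'\rvert/3$ steps each. By maximality,
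\[
\diam(\gamma_k)\leq(2/3)^\kappa L\leq(1-\kappa/3)L\leq L-18d,\qquad k=1,2.
\]

For a unit vector $u$, let $h_k(u)=\max_{x\in\gamma_k}\langle x,u\rangle$. The width of $\gamma'$ in direction $u$ is
\[
w(u)=\max\{h_1(u),h_2(u)\}+\max\{h_1(-u),h_2(-u)\}.
\]
The continuous function $h_1-h_2$ either vanishes at some $u$ or has constant sign on the circle. In both cases there is a $u$ for which one index $k$ attains both maxima. For this $u$ we have $w(u)\leq\diam(\gamma_k)\leq L-18d$. On the other hand, there is a unit vector $v$ with $w(v)=L$.

Take the centre of $\Lambda$ as the origin. Replace $u$ and $v$ by the nearest members $u'$ and $v'$ of a symmetric set of $CN$ equally spaced directions, so that projections of points of $\Lambda$ change by at most $d$. Then $w(v')-w(u')\geq14d$. Choose $W\in d\Z$ with $w(u')+3d\leq W\leq w(v')-3d$. There are then $a_1,a_2\in d\Z$ such that
\[
P=\{a_1\leq\langle x,u'\rangle\leq a_1+W\}\qquad\text{and}\qquad Q=\{a_2\leq\langle x,v'\rangle\leq a_2+W\}
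\]
satisfy (1) and (2) for a subpath of $\gamma'$. Since $w(u')\neq w(v')$ we have $u'\neq\pm v'$, which gives the bound on the angle. Each of $u',v',W,a_1,a_2$ takes at most $CN$ values.
\end{proof}

\subsection{Counting crossings and merges}

\begin{proposition}[Few disjoint crossings]\label{p:few}
Let $g$ be tame, $\rho\in[1,e^N]$ and $t\geq1$. For every block $i$,
\[
\P\Big(\cN(g,i)>CN^9(tN)^{4/\alpha}\Big)\leq CN^5e^{-t^2/4}.
\]
\end{proposition}
\begin{proof}
By stationarity we may assume that $i$ contains the origin. For sites $z\in i^*$, write $g(z)=\langle Z,a_z\rangle$, where $Z$ is a standard Gaussian vector and the $a_z$ are deterministic. Fix a pair $(P,Q)$ given by Lemma~\ref{l:rhombi} for $\Lambda=i^*$. Let $E$ be the set of values of $Z$ for which no lattice path in $i^*$, with $g\geq1/(2N)$ at all of its sites, crosses $P\cap Q$. By \eqref{e:half} and Lemma~\ref{l:osc}, $\P(Z\in E)\geq1/4$.

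The Gaussian concentration inequality $\P(Z\in E)\,\P(\mathrm{dist}(Z,E)\geq t)\leq e^{-t^2/4}$ (see \cite{led01}) shows that, with probability at least $1-4e^{-t^2/4}$, there is a vector $y$ with $\lvert y\rvert\leq t$ and $Z-y\in E$. In that case, every lattice path in $i^*\cap\{g\geq1/N\}$ which crosses $P\cap Q$ visits the set
\[
H:=\{z:\langle y,a_z\rangle>1/(2N)\}.
\]
The $k$-th nearest site to $z$ is at distance at least $c\eta\sqrt k$. Hence $\sum_{w\in H}\lvert\langle a_z,a_w\rangle\rvert\leq C\eta^{-\alpha}\lvert H\rvert^{1-\alpha/2}$ for each $z$, and so
\[
\frac{\lvert H\rvert}{2N}\leq\Big\langle y,\sum_{z\in H}a_z\Big\rangle\leq Ct\,\eta^{-\alpha/2}\lvert H\rvert^{1-\alpha/4}.
\]
This gives $\lvert H\rvert\leq CN^4(tN)^{4/\alpha}$, which bounds the number of disjoint crossings of $P\cap Q$. Every long path crosses one of the $CN^5$ rhombi, so a union bound completes the proof.
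\end{proof}

We will use this estimate through the following deterministic observation.

\begin{lemma}\label{l:merge}
Start from any set of open sites in $i^*\cap\{x\geq1/N\}$, and open further sites of this set one at a time. The graph may also have up to two extra vertices, which are open throughout. Call an open component \emph{large} if it contains a long path or an extra vertex. Then there are at most $\cN(x,i)+2$ steps at which the new site joins two distinct large components.
\end{lemma}
\begin{proof}
Call a large component \emph{new} if it is present initially, or if it is formed at some step and contains no earlier large component. To each new component assign a long path or an extra vertex inside it. These objects are disjoint, so there are at most $\cN(x,i)+2$ new components. The number of large components increases only when a new one is formed, and it decreases at each of the steps being counted.
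\end{proof}

\section{Interpolation and finite-range comparison}

\subsection{Interpolation with random levels}
Let $V$ be a finite set of sites. A \emph{lattice crossing event} $\cA$ is the collection of subsets of $V$ containing a lattice path of one prescribed type. The path either joins given sets $U_1,U_2\subset V$, or is closed with non-zero winding number about the origin. In the second case we require $V\cap B(1)=\emptyset$. For $x\in\R^V$ we write $x\in\cA_\ell$ if $\{z:x_z\geq\ell\}\in\cA$. For $m\geq1$ we define the closed set
\[
\cB:=\{x\in\R^V:\cN(x,i)>m\text{ for some block }i\},
\]
where only paths in $V$ are counted.

\begin{proposition}[Interpolation]\label{p:interpolation}
Let $1\leq\rho\leq r$, $\ell\geq1/N$ and $\delta,\sigma,\Delta>0$. Let $X^0$ and $X^1$ be independent centred Gaussian vectors in $\R^V$, and set
\[
X^t=\sqrt{1-t}\,X^0+\sqrt t\,X^1\qquad\text{and}\qquad J_{zw}=\Cov[X^1_z,X^1_w]-\Cov[X^0_z,X^0_w].
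\]
Suppose that $\lvert J_{zw}\rvert\leq\Delta$, and that $J_{zw}=0$ unless $3\rho<\lvert z-w\rvert<2r$. Then for every lattice crossing event,
\[
\P\big(X^1\in\cA_{\ell+2\sigma+\kappa}\big)\leq\P\big(X^0\in\cA_\ell\big)+C\lvert V\rvert^2\Big(1+\frac\Delta{\delta^2}\Big)\Big(e^{-\sigma/\delta}+\sup_{t\in[0,1]}\P(X^t\in\cB)\Big),
\]
where $\kappa=Cm(r/\rho)^2\Delta/\delta$ and $C$ is an absolute constant.
\end{proposition}

To prove this, give each block $i$ the level $\lambda_i=s+\xi_i$, where the $\xi_i$ are independent with density $q(u)=e^{-\lvert u\rvert/\delta}/(2\delta)$. Given $x\in\R^V$, call a site $z\in V\cap i$ \emph{open} if $x_z\geq\lambda_i$, and define
\[
\Gamma_s(x):=\P_\xi(\text{the set of open sites belongs to }\cA).
\]
For $\omega\subset V$, let $D_z\ind_\cA(\omega)=\ind_\cA(\omega\cup\{z\})-\ind_\cA(\omega\setminus\{z\})$, and call $z$ \emph{pivotal} if this equals one.

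For fixed levels, the indicator of $\cA$ is a multilinear polynomial in the variables $\ind_{x_z\geq\lambda_i}$. We differentiate it in the sense of distributions and integrate over the levels. For sites $z\in i$ and $w\in j$ in \emph{different} blocks, this shows that the weak derivatives of $\Gamma_s$ are the bounded functions
\begin{equation}\label{e:derivatives}
\begin{aligned}
\partial_z\Gamma_s(x)&=q(x_z-s)\,\E_\xi\big[D_z\ind_\cA\;\big|\;\lambda_i=x_z\big],\\
\partial_z\partial_w\Gamma_s(x)&=q(x_z-s)\,q(x_w-s)\,\E_\xi\big[D_zD_w\ind_\cA\;\big|\;\lambda_i=x_z,\lambda_j=x_w\big].
\end{aligned}
\end{equation}
Let $G_i:=\sum_{z\in i}\partial_z\Gamma_s\geq0$. The key estimate bounds the mixed derivatives by first derivatives.

\begin{lemma}[Staircase bound]\label{l:staircase}
Let $s\geq1/N+\sigma$, and let $i$ and $j$ be blocks with $j\not\subset i^*$. If the coordinates of $x$ are distinct, then
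\[
\sum_{z\in i,\,w\in j}\lvert\partial_z\partial_w\Gamma_s(x)\rvert\leq\frac{2(m+3)}\delta\big(G_i(x)+G_j(x)\big)+\frac{C\lvert V\cap i\rvert\lvert V\cap j\rvert}{\delta^2}\Big(\ind_\cB(x)+e^{-\sigma/\delta}\Big).
\]
\end{lemma}
\begin{proof}
Condition on the levels of all blocks other than $i$ and $j$. Each summand is at most $\delta^{-2}$. The last term on the right therefore accounts for the following three cases:
\begin{enumerate}
\item $x\in\cB$;
\item some neighbour of $i$ has level below $1/N$, which has probability at most $8e^{-\sigma/\delta}$;
\item $x_z<1/N$, in which case $q(x_z-s)\leq e^{-\sigma/\delta}/\delta$.
\end{enumerate}
We exclude these cases from now on.

\underline{The staircase:} The set of $(u,v)\in\R^2$ such that $\cA$ holds when $(\lambda_i,\lambda_j)=(u,v)$ is a decreasing union of rectangles. Its boundary $S$ is either empty, or a monotone staircase which is infinite in both directions. A point $(x_z,v)$ lies on a vertical edge of $S$ when $z$ is pivotal at these levels, and horizontal edges correspond in the same way to pivotal sites of $j$. Put $Q(u,v)=q(u-s)q(v-s)$. By \eqref{e:derivatives}, the conditional version of $G_i+G_j$ is the integral $\int_SQ$ with respect to length.

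At $(x_z,x_w)$, the second difference $D_zD_w\ind_\cA$ equals $\pm1$ if this point is a corner of $S$, and vanishes otherwise. Moving a length $l$ along $S$ multiplies $Q$ by at least $e^{-l/\delta}$. Hence at every corner
\[
Q(x_z,x_w)\leq\frac1\delta\int_SQ.
\]
Each corner is an endpoint of a maximal vertical edge, and different vertical edges correspond to different sites $z$. So it suffices to show that at most $m+3$ sites $z\in i$ with $x_z\geq1/N$ are pivotal at $(x_z,v)$ for some $v$.

\underline{Counting the vertical edges:} Let $u$ decrease from $+\infty$ to $1/N$. The sites of $i$ open one at a time, and the configuration in $i^*$ does not depend on $v$.

Suppose first that $\cA$ asks for a path from $U_1$ to $U_2$. Add two extra vertices, joined to all sites of $U_1$ and of $U_2$ respectively. If $z$ is pivotal, then it lies on a self-avoiding open path between the extra vertices. On each side of $z$, this path either leaves $i^*$ or reaches an extra vertex. So just before $z$ opens, its two neighbours on the path lie in large components of the open graph in $i^*$. These components are distinct, since otherwise $z$ could be bypassed. By Lemma~\ref{l:merge} there are at most $m+2$ such sites.

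Suppose now that $\cA$ asks for a closed path with non-zero winding number. At most one site completes the first such path inside $i^*$, and no later site is pivotal. An earlier pivotal site $z$ lies on a simple open cycle which winds about the origin and leaves $i^*$. So just before $z$ opens, its two neighbours on the cycle lie in large components in $i^*$. If these components coincided, we could bypass $z$ inside $i^*$. The bypass together with $z$ would form a closed open path in $i^*$, which has winding number zero. The modified cycle would then still wind about the origin, contradicting the pivotality of $z$. Lemma~\ref{l:merge} now gives at most $m+3$ sites in total.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:interpolation}]
Let $s=\ell+\sigma$ and $F(t)=\E[\Gamma_{s+t\kappa}(X^t)]$. With probability at least $1-\lvert V\rvert e^{-\sigma/\delta}$, we have $\lvert\xi_i\rvert\leq\sigma$ for every block meeting $V$. Hence
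\[
\P\big(X^1\in\cA_{\ell+2\sigma+\kappa}\big)-\P\big(X^0\in\cA_\ell\big)\leq F(1)-F(0)+2\lvert V\rvert e^{-\sigma/\delta}.
\]

Assume first that $X^0$ and $X^1$ are non-degenerate. The density $\phi_t$ of $X^t$ satisfies $\partial_t\phi_t=\frac12\sum_{z,w}J_{zw}\partial_z\partial_w\phi_t$. Raising $s$ has the same effect on $\Gamma_s$ as lowering all coordinates of $x$. Integrating by parts,
\[
F'(t)=\E\Big[\frac12\sum_{z,w}J_{zw}\,\partial_z\partial_w\Gamma_{s+t\kappa}(X^t)-\kappa\sum_iG_i(X^t)\Big],
\]
where $G_i$ is evaluated with $s+t\kappa$ in place of $s$. If $z\in i$, $w\in j$ and $J_{zw}\neq0$, then $j\not\subset i^*$. For each $i$ there are at most $C(r/\rho)^2$ such blocks $j$. We apply Lemma~\ref{l:staircase} to each of these pairs. By the choice of $\kappa$, the terms involving $G_i$ have non-positive sum, and so
\[
F(1)-F(0)\leq C\lvert V\rvert^2\frac\Delta{\delta^2}\Big(e^{-\sigma/\delta}+\int_0^1\P(X^t\in\cB)\,dt\Big).
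\]

In the degenerate case, add independent Gaussian variables of variance $\tau$ to all coordinates of both vectors. This does not change $J$. The last inequality survives the limit $\tau\to0$, because $\Gamma_s$ is bounded and continuous and $\cB$ is closed.
\end{proof}

\subsection{Removing the long-range correlations}

\begin{proposition}[Doubling the range]\label{p:doubling}
Let $r\geq N^{C_0}$, $\sigma=r^{-\alpha/20}$ and $\ell\geq1/N$. For every lattice crossing event on a set $V\subset B(e^N+1)$,
\[
\P\big(f_{2r}\in\cA_{\ell+5\sigma}\big)\leq\P\big(f_r\in\cA_\ell\big)+\exp\big(-r^{\alpha^2/100}\big).
\]
The same inequality holds with $f_r$ and $f_{2r}$ exchanged.
\end{proposition}
\begin{proof}
Note that $\lvert V\rvert\leq e^{3N}$, and set
\[
\rho=r^{1-\alpha/10},\qquad\delta=r^{-\alpha/10},\qquad m=r^{\alpha/10},\qquad t_0=r^{\alpha^2/100}\geq N^{10}.
\]

\underline{Matching the covariances at short distances:} Fix a smooth radial function $\chi:\R^2\to[0,1]$ which equals one on $B(3)$ and vanishes outside $B(4)$. Let $E(x)=(\Xi_r-\Xi_{2r})(x)\,\chi(x/\rho)$. The gradient of $\psi*\psi$ vanishes at the origin, so the function $E(\rho\,\cdot)$ has $C^5$ norm at most $C(\rho/r)^2$. Its Fourier transform is therefore real, radial and at most $C(\rho/r)^2(1+\lvert\zeta\rvert)^{-5}$ in absolute value at frequency $\zeta$. Splitting the transform into positive and negative parts gives $E=E_+-E_-$, where $E_\pm$ are radial and positive definite, and
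\[
E_\pm(0)\leq C(\rho/r)^2,\qquad E_\pm(0)-E_\pm(x)\leq C\lvert x\rvert^2/r^2.
\]

Let $X^0$ be the sum of $f_r$ and an independent field with covariance $KE_-$. Independently, let $X^1$ be the sum of $f_{2r}$ and an independent field with covariance $KE_+$. The added fields have variance at most $Cr^{-\alpha/5}$. So both are bounded by $\sigma$ on $V$, except with probability at most $4\lvert V\rvert\exp(-cr^{\alpha/10})$. The covariances of $X^0$ and $X^1$ differ by
\[
K(x)\,(\Xi_r-\Xi_{2r})(x)\,\big(1-\chi(x/\rho)\big).
\]
This vanishes unless $3\rho<\lvert x\rvert<2r$, and its absolute value is at most $\Delta:=A\rho^{-\alpha}\leq Ar^{-9\alpha/10}$.

\underline{Interpolating:} If $\rho>e^N$, then $X^0$ and $X^1$ have the same law on $V$ and we are done. Otherwise we apply Proposition~\ref{p:interpolation}, in which
\[
\kappa\leq Cr^{\alpha/10}\,r^{\alpha/5}\,r^{-9\alpha/10}\,r^{\alpha/10}=Cr^{-\alpha/2}\leq\sigma\qquad\text{and}\qquad\Delta/\delta^2\leq A.
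\]
Each interpolated field $X^t$ is tame. Since $r\geq N^{C_0}$, we have $CN^9(t_0N)^{4/\alpha}\leq Cr^{\alpha/25+13\alpha/1000}\leq m$. Proposition~\ref{p:few}, summed over the at most $9\lvert V\rvert$ blocks $i$ for which $i^*$ meets $V$, gives
\[
\P(X^t\in\cB)\leq CN^5\lvert V\rvert e^{-t_0^2/4}.
\]
In total the level changes by at most $2\sigma+(2\sigma+\kappa)\leq5\sigma$. The total error is at most $e^{10N}\big(e^{-t_0^2/4}+\exp(-r^{\alpha/20})\big)\leq e^{-t_0}$. The argument is symmetric in the two fields.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:comparison}]
Let $V$ be the set of sites in $D^{+1/2}$, and let $\cA'$ be the lattice crossing event on $V$ which corresponds to $\cA^{+1/2}$. If a field $g$ satisfies \eqref{e:osc}, then
\[
\{g\geq\ell+1/N\}\in\cA\implies g\in\cA'_{\ell+0.9/N}\qquad\text{and}\qquad g\in\cA'_{\ell+0.1/N}\implies\{g\geq\ell\}\in\cA^{+1}.
\]
Apply Proposition~\ref{p:doubling} at the ranges $r,2r,\dots,2^{k-1}r$. The changes of level sum to at most $Cr^{-\alpha/20}\leq0.8/N$, and the errors sum to at most $e^{-2N}$. Hence
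\[
\P\big(f_{2^kr}\in\cA'_{\ell+0.9/N}\big)\leq\P\big(f_r\in\cA'_{\ell+0.1/N}\big)+e^{-2N},
\]
and likewise with the two fields exchanged. As $k\to\infty$, the restriction of $f_{2^kr}$ to $V$ converges in law to that of $f$. The probabilities converge too, since no coordinate of $f$ has an atom. Lemma~\ref{l:osc} completes the proof.
\end{proof}

\section{Connections at exponential scales}
To treat scales beyond $e^N$ we need a version of the subcritical estimate of \cite{mrv23} with explicit dependence on the level. We follow the strategy of that paper, which is based on \cite{cha14}: a threshold is concentrated if its location is delocalised. Lemma~\ref{l:rhombi} replaces the box-crossing arguments used there.

\begin{proposition}\label{p:large}
Let $R$ be sufficiently large and $N=\log R$. With probability at least $1-\exp(-N^{1/6})$, the set $\{f\geq N^{-1/6}\}\cap[-3R/2,3R/2]^2$ contains no path of diameter at least $R$.
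\end{proposition}
\begin{proof}
Since $K\to0$, we have $K(x)<1$ for $x\neq0$. So the values of $f$ at different sites are almost surely distinct.

\underline{An averaged threshold:} Fix a pair $(P,Q)$ given by Lemma~\ref{l:rhombi} at scale $R$, so that $d=R/(1000N)$. For $s\in[0,d]$, let $T_s$ be the maximum of $\min_{z\in\gamma}f(z)$ over all lattice paths $\gamma$ which satisfy (1) and (2) of that lemma with $s$ in place of $d$. Then $T_s$ is non-increasing in $s$, and depends only on sites in $B(e^{2N})$. Let $z_s$ be the site with $f(z_s)=T_s$, and define
\[
T=\frac1d\int_0^d\max\{T_s,1/N\}\,ds,\qquad\mu(z)=\frac1d\int_0^d\ind_{z_s=z,\;T_s>1/N}\,ds.
\]
Almost surely $\mu$ is the gradient of $T$ with respect to the values of $f$, and its total mass is at most one. By \eqref{e:half} and Lemma~\ref{l:osc},
\begin{equation}\label{e:median}
\P(T>2/N)\leq\P(T_0>2/N)\leq3/4.
\end{equation}

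\underline{Delocalisation:} We now use blocks and long paths at the scale $\rho=\sqrt R$. Call a site $z$ a \emph{neck} if $f(z)\geq1/N$ and $z$ has two neighbours such that
\begin{enumerate}
\item a long path of sites with values above $f(z)$ starts at each of them, and
\item no path of such sites joins them within $z+[-2\rho,2\rho]^2$.
\end{enumerate}
Open the sites of $i^*$ in decreasing order of value. By Lemma~\ref{l:merge}, a block $i$ contains at most $\cN(f,i)+2$ necks. Proposition~\ref{p:few} with $t=N$, and the trivial bound $\cN\leq e^{3N}$, give $\E[\cN(f,i)]\leq N^C$. By stationarity, each site is a neck with probability at most $N^C/R$.

The conditions defining $T_s$ involve four lines. If $T_s>1/N$ and $z_s$ is at distance more than $3\rho$ from these lines, then $z_s$ is a neck. Indeed, an optimal path provides (1), and if (2) failed we could bypass $z_s$ and improve the path. A given square $B$ of side $R^{1/4}$ is within distance $3\rho$ of the four lines for a fraction at most $C\rho/d$ of the values of $s$. Therefore
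\begin{equation}\label{e:deloc}
\E[\mu(B)]\leq N^CR^{-1/2}\leq R^{-1/3}.
\end{equation}

\underline{Concentration:} Let $\delta=N^{-1/3}$, $a_k=2/N+k\delta$ and $p_k=\P(T>a_k)$. Let $\varphi$ be a smooth non-decreasing function with $\varphi=0$ on $(-\infty,a_k]$, $\varphi=1$ on $[a_{k+1},\infty)$ and $\varphi'\leq2/\delta$. Put $Y=\delta\varphi'(T)\mu/2$. Let $Y^t$ be the same function of $tf+\sqrt{1-t^2}\widetilde f$, where $\widetilde f$ is an independent copy of $f$. The Gaussian covariance formula \cite{cha14} gives
\[
\Var[\varphi(T)]=\frac4{\delta^2}\int_0^1\sum_{z,w}K(z-w)\,\E\big[Y(z)Y^t(w)\big]\,dt.
\]
Tile the plane by squares of side $R^{1/4}$. Pairs of sites in squares which are neither equal nor adjacent contribute at most $AR^{-\alpha/4}$ to the integral. For the other pairs we use hypercontractivity, in the form $\E[Y(B)Y^t(B')]\leq\|Y(B)\|_{1+t}\|Y(B')\|_{1+t}$. Since $0\leq Y(B)\leq\mu(B)\leq1$, \eqref{e:deloc} gives
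\[
\|Y(B)\|_{1+t}^2\leq\E[Y(B)]^{2/(1+t)}\leq\E[Y(B)]\,R^{-(1-t)/6}.
\]
Moreover $\sum_B\E[Y(B)]\leq p_k$. Hence $\Var[\varphi(T)]\leq C\delta^{-2}(p_k/N+R^{-\alpha/4})$. On the other hand, $\Var[\varphi(T)]\geq(1-p_k)p_{k+1}\geq p_{k+1}/4$ by \eqref{e:median}. We obtain
\[
p_{k+1}\leq N^{-1/4}p_k+e^{-cN}.
\]
For $k=\lfloor N^{1/6}/2\rfloor$ it follows that $p_k\leq\exp(-cN^{1/6}\log N)$.

Suppose that the path in the statement exists and that \eqref{e:osc} holds. By Lemma~\ref{l:rhombi}, one of the $CN^5$ pairs has $T\geq T_d\geq N^{-1/6}-1/N>a_k$. A union bound completes the proof.
\end{proof}

\section{Near-critical bounds}

\subsection{The finite-range field}
Fix $r$. For integers $n\geq4$ define
\[
\theta_n(\ell)=\P\Big(B(3r)\overset{\{f_r>\ell\}}{\longleftrightarrow}\partial B(nr)\Big),
\]
and let $\theta_n=1$ for $0\leq n\leq3$. Set $\Sigma_n=\sum_{k=0}^{n-1}\theta_k$. All of these functions are non-increasing in $\ell$.

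We use the OSSS inequality \cite{osss05}, in its form for general product spaces (see \cite{drt19}). It states that if a randomised algorithm determines an event $\mathcal E$ by querying independent variables indexed by $a$, then
\[
\Var[\ind_{\mathcal E}]\leq\sum_a\Rev_a\,\Inf_a.
\]
Here $\Rev_a$ is the probability that variable $a$ is queried, and $\Inf_a$ is the probability that resampling it changes $\ind_{\mathcal E}$.

\begin{lemma}\label{l:osss}
There is an absolute constant $c>0$ such that, for all $n\geq4$ and almost every $\ell$,
\[
-\theta_n'(\ell)\geq c\,\frac n{\Sigma_n(\ell)}\,\theta_n(\ell)\big(1-\theta_n(\ell)\big).
\]
\end{lemma}
\begin{proof}
Tile the plane by closed squares of side $r$, which we call cells. We can write $f_r=\sum_ag_a$, where the $g_a$ are independent continuous Gaussian fields indexed by the cells, with
\[
\E[g_a(x)g_a(x')]=K(x-x')\int_a\psi\Big(\frac{x-y}r\Big)\psi\Big(\frac{x'-y}r\Big)\frac{dy}{r^2}.
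\]
The field $g_a$ has variance at most one and vanishes outside $a^{+r/2}$.

\underline{Revealments:} Choose $k$ uniformly from $\{3,\dots,n\}$, and consider only cells which meet $B(nr)$. A cell becomes active if it meets $\partial B(kr)$, or if it is joined to $\partial B(kr)$ by a path of $\{f_r>\ell\}$ within cells which are already active. When a cell becomes active, we query $g_a$ for this cell and its eight neighbours, which determines $f_r$ on the cell. This algorithm determines the event defining $\theta_n(\ell)$. It queries $g_a$ only if the ball of radius $3r$ about the centre of $a$ meets $\partial B(kr)$ or is joined to it in $\{f_r>\ell\}$. Averaging over $k$ gives $\Rev_a\leq C\Sigma_n/n$, with $C$ absolute.

\underline{Influences:} Let $T$ be the supremum of $\min_\gamma f_r$ over paths $\gamma$ from $B(3r)$ to $\partial B(nr)$, so that $\theta_n(\ell)=\P(T>\ell)$. Let $T^{(a)}$ be its value after $g_a$ is replaced by an independent copy $\widetilde g_a$. For a compact interval $I$, let $\varphi$ be the nearest-point projection of $\R$ onto $I$. We claim that
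\begin{equation}\label{e:russo}
\int_I\sum_a\Inf_a(\ell)\,d\ell=\sum_a\E\big\lvert\varphi(T)-\varphi(T^{(a)})\big\rvert\leq15\,\P(T\in I).
\end{equation}
The equality is Fubini's theorem. For the inequality, we may replace $T$ by its analogue for paths on a fine lattice and then let the mesh tend to zero, since $f_r$ is continuous and $I$ is closed.

On the lattice, $T=f_r(z)$ for an almost surely unique site $z$, which is unchanged by small perturbations of the field. We use the rotation argument of Maurey and Pisier \cite{pis86}. Replace $g_a$ by $g_a\cos\vartheta+\widetilde g_a\sin\vartheta$ for $\vartheta\in[0,\pi/2]$. At each $\vartheta$ this field has the law of $g_a$, and its derivative in $\vartheta$ is an independent copy. Hence
\[
\E\big\lvert\varphi(T)-\varphi(T^{(a)})\big\rvert\leq\frac\pi2\,\E\big[\ind_{T\in I}\,\lvert\widetilde g_a(z)\rvert\big].
\]
Given $f_r$, at most nine of the variables $\widetilde g_a(z)$ are non-zero, and each has mean absolute value at most one. Summing over $a$ proves \eqref{e:russo}.

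By Lebesgue's differentiation theorem, $\sum_a\Inf_a(\ell)\leq-15\,\theta_n'(\ell)$ for almost every $\ell$. The OSSS inequality completes the proof.
\end{proof}

The next deduction follows \cite{drt19}. We use that a non-increasing function $h$ satisfies $h(u)-h(v)\geq\int_u^v(-h')$ for $u<v$.

\begin{corollary}\label{c:meanfield}
There is an absolute constant $c_1>0$ such that $\lim_{n\to\infty}\theta_n(-\epsilon)\geq c_1\epsilon$ for all $r$ and all $\epsilon\in(0,1]$.
\end{corollary}
\begin{proof}
We may assume that the limit is less than $1/2$. Then there is an $n_0\geq4$ such that $\theta_n(\ell)\leq1/2$ for all $n\geq n_0$ and $\ell\geq-\epsilon$.

By planar duality and symmetry, $\{f_r>-\epsilon/4\}$ crosses a square of side $2nr$ from left to right with probability at least $1/2$. Covering the left side by $n$ balls of radius $3r$ gives $\theta_n(-\epsilon/4)\geq1/(2n)$. If $\Sigma_n(-\epsilon/2)\leq\sqrt n$, then Lemma~\ref{l:osss}, applied to $\log\theta_n$ on $[-\epsilon/2,-\epsilon/4]$, gives $\theta_n(-\epsilon/4)\leq\exp(-c\epsilon\sqrt n/8)$. These two bounds are incompatible for large $n$. So $\Sigma_n(\ell)\geq\sqrt n$ for all large $n$ and all $\ell\leq-\epsilon/2$.

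For such $n$ and almost every $\ell\in[-\epsilon,-\epsilon/2]$, Lemma~\ref{l:osss} now gives
\[
-\sum_{k=n_0}^n\frac{\theta_k'}k\geq\frac c2\sum_{k=n_0}^n\frac{\theta_k}{\Sigma_k}\geq\frac c2\log\frac{\Sigma_{n+1}}{\Sigma_{n_0}}\geq\frac c2\log\frac{\sqrt n}{n_0}.
\]
Integrating over $\ell$ shows that $\sum_{k=n_0}^n\theta_k(-\epsilon)/k\geq(c\epsilon/4)\log(\sqrt n/n_0)$. We divide by $\log n$ and let $n\to\infty$.
\end{proof}

\subsection{Density of the unbounded component}

\begin{proof}[Proof of Theorem~\ref{t:density}]
Let $\epsilon$ be small, and set $N=\epsilon^{-7}$ and $r=N^{C_0}$. Since $f$ and $-f$ have the same law, we may work with sublevel sets. Suppose that $B(4r)$ meets no unbounded component of $\{f\leq2\epsilon\}$. By planar duality, $\{f>2\epsilon\}\setminus B(4r)$ then contains a closed path $\gamma$ with non-zero winding number about the origin. We distinguish two cases.

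\underline{The path lies in $B(e^N)$:} Apply Theorem~\ref{t:comparison} with $\ell=\epsilon$ and $D=\{4r\leq\lvert x\rvert\leq e^N\}$. A closed path in $\{f_r\geq\epsilon\}\cap D^{+1}$ which winds about the origin prevents $\{f_r<\epsilon\}$ from joining $B(3r)$ to $\partial B(nr)$ for large $n$. By Corollary~\ref{c:meanfield}, applied to $-f_r$, this case has probability at most $1-c_1\epsilon+e^{-N}$.

\underline{The path leaves $B(e^N)$:} Then $R<\max_{x\in\gamma}\lvert x\rvert\leq3R/2$ for some $R=(3/2)^ke^N$ with $k\geq0$. The convex hull of $\gamma$ contains the origin, so $\diam(\gamma)\geq R$. Also $2\epsilon\geq(\log R)^{-1/6}$. By Proposition~\ref{p:large}, this case has probability at most
\[
\sum_{k\geq0}\exp\Big(-\big(N+k\log(3/2)\big)^{1/6}\Big)\leq CN^{5/6}\exp\big(-N^{1/6}\big)=o(\epsilon).
\]

We conclude that $B(4r)$ meets an unbounded component of $\{f\leq2\epsilon\}$ with probability at least $c_1\epsilon/2$. If in addition \eqref{e:osc} holds, then one of the at most $C(rN^2)^2$ sites of $B(5r)$ lies in an unbounded component of $\{f\leq3\epsilon\}$. By Lemma~\ref{l:osc} and stationarity,
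\[
\theta(-3\epsilon)\geq c\,\epsilon\,(rN^2)^{-2}=c\,\epsilon^{14C_0+29}.
\]
Replacing $\epsilon$ by $\epsilon/3$ gives both statements of the theorem.
\end{proof}

\subsection{The correlation length}

\begin{proof}[Proof of Theorem~\ref{t:length}]
In this proof, constants may also depend on $M$ and $c_0$. Let $R$ be large, and set
\[
r=\sqrt R,\qquad N=r^{1/C_0},\qquad n=\lfloor R/r\rfloor-1.
\]
By Theorem~\ref{t:comparison} with $\ell=1/N$ and Assumption~(\textbf{ArmGap}), for each $\varrho\in[r,R]$ the set $\{f_r\geq2/N\}$ crosses the annulus $\{\varrho-1\leq\lvert x\rvert\leq M\varrho+1\}$ with probability at most $1-c_0/2$. These events are independent for annuli at distance more than $r$ from one another. Hence there is an $a\in(0,1)$ such that $\theta_k(2/N)\leq Ck^{-a}$ for $1\leq k\leq n$.

It follows that $\Sigma_n(\ell)\leq Cn^{1-a}$ and $\theta_n(\ell)\leq1/2$ for all $\ell\geq2/N$. Choose $b>0$ smaller than both $a/8$ and $1/(4C_0)$, and let $\epsilon=R^{-b}$. Then $\epsilon\geq8/N$ for large $R$. Applying Lemma~\ref{l:osss} to $\log\theta_n$ on $[2/N,\epsilon/2]$ gives
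\[
\theta_n(\epsilon/2)\leq\exp(-c\epsilon n^a)\leq\exp\big(-R^{2b}\big).
\]
We apply Theorem~\ref{t:comparison} once more, and cover $\partial B(R+1)$ by $Cn$ balls of radius $3r$ centred on it. This yields
\[
\P\Big(\partial B(R)\overset{\{f\geq\epsilon\}}{\longleftrightarrow}\partial B(2R)\Big)\leq Cn\,\theta_n(\epsilon/2)+e^{-N}\leq\exp\big(-R^b\big).\qedhere
\]
\end{proof}

\begin{remark}\label{r:positive}
If $K\geq0$, then Assumption~(\textbf{ArmGap}) holds. To see this, fix $R$ and $\ell>0$, and declare an edge of a fine square lattice open if $f<\ell$ along it. This bond percolation is invariant under the lattice symmetries, and it is positively associated by Pitt's theorem \cite{pitt82}. For a fine enough mesh, it crosses rectangles of scale $R$ in the short direction with probability at least $1/4$.

The main theorem of \cite{kst23} states that, for such percolations, the probability of a long crossing is bounded below by a positive function of the probability of a short crossing, depending only on the aspect ratio. By positive association, $\{f<\ell\}$ therefore contains a circuit separating $\partial B(R)$ from $\partial B(MR)$ with probability at least $c_0$, for absolute constants $M$ and $c_0$. Letting $\ell\searrow0$ gives the assumption.
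\end{remark}

\end{document}
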